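\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\begin{document}
\begin{titlepage}
\title{{\huge Electron fields and products\\ of photon fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{2cm}
\begin{abstract}
The isomorphism $\C_4\cong\C_2\otimes\C_2$ suggests that the electron field
is a tensor product of two photon fields. We determine to what extent this
holds for solutions of the field equations. An explicit two-photon system
yields every Dirac field of mass $m>0$ as an infinite sum of products of two
Maxwell fields. The main result is that no finite construction can do the
same. Any smooth formula in finitely many Maxwell fields and their
derivatives represents only a meagre set of massive Dirac fields, and one
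explicit Dirac field is missed by all elementary formulas at once. For $m=0$
exactly two Maxwell fields are needed. The proof shows that the
Klein--Gordon modules of different masses have no common nonzero submodule
over any differential field.
\end{abstract}
\thispagestyle{empty}
\end{titlepage}
\newpage

The equations of the photon and of the electron both have a familiar form in
the Clifford algebra $\C_2\cong\mathrm{M}_2(\C)$. Let $\sigma^0=1$, let
$\sigma^1,\sigma^2,\sigma^3$ be the Pauli matrices, and write
$\bar B=\tr B-B$ for the Clifford conjugate of $B\in\C_2$. Put
\[
\partial=\sigma^\nu\partial_\nu=
\begin{bmatrix}\partial_{11}&\partial_{12}\\ \partial_{21}&\partial_{22}\end{bmatrix}=
\begin{bmatrix}\partial_0+\partial_3&\partial_1-i\partial_2\\
\partial_1+i\partial_2&\partial_0-\partial_3\end{bmatrix},
\qquad \partial\bar\partial=\bar\partial\partial=\Box .
\]
The metric $g_{\mu\nu}$ has signature $(+,-,-,-)$. A \emph{photon field} is a
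smooth matrix $f=\sum_{k=1}^3(E_k+iH_k)\sigma^k$ subject to Maxwell's equations
\begin{equation}\label{max}
\partial f=0,\qquad \tr f=0 .
\end{equation}
A \emph{Dirac field} of mass $m\ge0$ is a smooth pair $\psi=(\xi,\eta)$ of
two-component spinors with
\begin{equation}\label{dir}
\partial\xi=-im\eta,\qquad \bar\partial\eta=-im\xi .
\end{equation}
Its components are annihilated by $L_m=\Box+m^2$.

Varlamov \cite{V1} gave a system which reduces to (\ref{dir}) in one
particular case and to (\ref{max}) in another, and he read the isomorphism
$\C_4\cong\C_2\otimes\C_2$ as saying that the electron field is a tensor
product of two photon fields. His first reduction puts $f=1$, which is not a
photon field, and his second puts $m=0$. So they do not relate a massive
Dirac field to actual photon fields. He later pointed out a conflict of spins
in this reading \cite{V2}. Campolattaro \cite{Ca} and Vaz and Rodrigues
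\cite{VR} proposed a quadratic relation between the two fields, and Gsponer
\cite{Gs} argued against that relation by counting components and comparing
complex structures. The local transformations of a massless field into itself
were classified by Pohjanpelto and Anco \cite{PA}. These results leave open
whether several photon fields, or derivatives, variable coefficients and
constraints, can produce the electron field.

We answer this question. Statement (I) below makes the tensor product exact.
Statement (II) shows that the mass is an invariant of linear differential
correspondences. The main results are (III) and (IV), which show that finitely
many photon fields do not suffice when $m>0$. Statement (V) treats $m=0$.

\medskip
Let $m>0$ and let $U\subset\R^4$ be open and convex. Denote by $X$ and $Y$
the operator $\partial$ taken in the variables $x$ and $y$, and put
$X\cdot Y=g^{\mu\nu}\partial^2/\partial x^\mu\partial y^\nu$. Consider smooth
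functions $T(x,y)$ on $U\times U$ with values in $\C_2\otimes\C_2$, traceless
in each factor, such that
\begin{equation}\label{sys}
(X\otimes1)T=0,\qquad (1\otimes Y)T=0,\qquad (2X\cdot Y+m^2)T=0 .
\end{equation}
The first two equations are those of a two-photon wave function \cite{SR}.
By the kernel theorem, their solutions form the completed tensor product of two
copies of the nuclear Fr\'echet space of photon fields. Each solution is
therefore a series $\sum_n f_n(x)\otimes g_n(y)$ of products of photon fields,
convergent with all derivatives on compact sets
\cite[Chapters 45, 50, 51]{Tr}. The third equation fixes the mass of the pair.

Let $\pi(B\otimes B')=BB'$ be the Clifford product, let $o=(1,0)^{t}$, and put
\begin{equation}\label{red}
\Psi(x)=\pi T(x,x),\qquad \xi=\Psi o,\qquad \eta=\frac im\,\partial\xi .
\end{equation}
Some fixed spinor such as $o$ is unavoidable, since $T$ has integer spin. By
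(\ref{sys}), $\Box_xT=\Box_yT=0$. Hence $L_m\Psi=0$, and $(\xi,\eta)$ is a
Dirac field.

Conversely, take a Dirac field and let $\Psi$ be the matrix with columns $\xi$
and $0$. Put $\Phi=6\Psi-2\tr\Psi$ and
\begin{equation}\label{W}
W(x,y)=\int_0^1 I(s)\,\Phi(y+\tau z)\,d\tau,\qquad z=x-y,\quad s=\tau(1-\tau)z^2,
\end{equation}
where $I(s)=\sum_k(m^2s/4)^k/(k!)^2$, so that $sI''+I'=m^2I/4$. Harmonic
bilocal extensions of this kind are familiar from operator product expansions
\cite{BB,NRT}. Applying $\Box_x$ to the integrand gives
\[
\tau(1-\tau)(4sI''+8I')\Phi+4\tau^2(1-\tau)I'\frac{d\Phi}{d\tau}-m^2\tau^2I\Phi
=\frac d{d\tau}\bigl[4\tau^2(1-\tau)I'\Phi\bigr].
\]
So $\Box_xW=0$, and $\Box_yW=0$ by symmetry. A simultaneous translation of
$x$ and $y$ acts only on $\Phi$, so $2X\cdot Y\,W=\kappa W$ with $\kappa=-m^2$.
Define
\begin{equation}\label{T}
T=\frac1{2\kappa^3}\sum_{k=1}^3(\bar X\sigma^kX)\otimes(\bar Y\sigma^kY)\,
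\tr(\bar XYW).
\end{equation}
The entries of $X$ and $Y$ commute. On $W$ they obey $X\bar X=\bar XX=0$,
$Y\bar Y=\bar YY=0$ and $\tr(X\bar Y)=\kappa$. It follows that $T$ is traceless
in each factor and satisfies (\ref{sys}). The identity
$\sum_{k=1}^3\sigma^kB\sigma^k=2\tr B-B$ gives
\[
\pi T=\kappa^{-2}\,\bar XY\tr(\bar XYW).
\]

Put $\Pi=X+Y$ and $Z=(X-Y)/2$. These differentiate with respect to $(x+y)/2$
and $z$, and on $W$ we have $\bar\Pi\Pi=\kappa$ and
$\bar XY=\bar\Pi Y=\kappa/2-\bar\Pi Z$. Expansion of (\ref{W}) in $z$ gives
\[
W=\Phi+\tfrac1{24}\bigl[(z^\nu\partial_\nu)^2+m^2z^2\bigr]\Phi+O(|z|^4),
\]
with $\Phi$ taken at $(x+y)/2$. At $z=0$, therefore, $Z_\mu W=0$ and
$Z_\mu Z_\nu W=\frac1{12}(\Pi_\mu\Pi_\nu-\kappa g_{\mu\nu})\Phi$. Using
$g_{\mu\nu}\sigma^\mu\tr(\sigma^\nu B)=2\bar B$ with $B=\Phi\bar\Pi$, we find
\[
\pi T(x,x)=\tfrac14\tr\Phi+\tfrac1{12}(\tr\Phi-2\bar\Phi)
=\tfrac16(\Phi+\tr\Phi)=\Psi .
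\]

Thus, (I) \emph{for $m>0$, formula (\ref{red}) maps the solutions of
(\ref{sys}) onto all Dirac fields on $U$, and (\ref{T}) is an explicit right
inverse. In particular, every Dirac field has the form
$\xi=\sum_{n=1}^\infty f_ng_no$, $\eta=(i/m)\partial\xi$, with photon fields
$f_n,g_n$.} Here Maxwell's and Dirac's equations hold together, for one and the
same $T$.

\medskip
We now turn to finite constructions, beginning with a linear problem. Let
$\K\supset\C$ be a field with commuting derivations
$\partial_0,\dots,\partial_3$ which vanish on $\C$. Let
$D=\K[\partial_0,\dots,\partial_3]$ be its ring of differential operators, and
let $\sigma_A\in\K[\zeta_0,\dots,\zeta_3]$ be the principal symbol of $A\in D$.
The polynomial $q=\zeta_0^2-\zeta_1^2-\zeta_2^2-\zeta_3^2$ is irreducible.
Hence the set
\[
S=\{A\in D:\ q\text{ does not divide }\sigma_A\}
\]
is closed under multiplication.

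We recall the standard proof that $S$ is an Ore set. Let $A\in S$ and
$0\ne B\in D$. The symbols of the left ideal $DB+DA$ generate a finitely
generated ideal. So there is a number $c$ such that every element of $DB+DA$ of
order $n$ is congruent modulo $DA$ to some $CB$ with $\ord C\le n+c$. Since
$AG\equiv[A,G]$ modulo $DA$ for every $G$, the operator $A^kB$ is congruent to
one of order at most $\ord B+k(\ord A-1)$. For large $k$ we obtain
$(A^k-C)B\in DA$ with $\ord C<k\ord A$, and then $A^k-C\in S$. This is the left
Ore condition. The right one follows by taking formal transposes $A\mapsto A^t$.
So the ring $S^{-1}D$ exists, and localization at $S$ is exact.

For $\mu\ge0$ put $M_\mu=S^{-1}(D/DL_\mu)$. A representative $P$ of least
order of a nonzero class in $D/DL_\mu$ lies in $S$, since otherwise its order
could be lowered by subtracting a multiple of $L_\mu$. No element of $S$ lies
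in $DL_\mu$. Therefore $D/DL_\mu$ embeds in $M_\mu$, and every nonzero element
generates $M_\mu$. In other words, $M_\mu$ is a simple $S^{-1}D$-module.

Suppose that $M_m\cong M_\mu$ with $m\ne\mu$. By symmetry we may assume $m>0$.
The isomorphism sends the class of some $P\in S$ to the class of some $Q\in S$.
The left Ore condition gives $AP=CL_m$ with $C\in S$. Then $A$ kills the class
of $Q$ as well, so $AQ=C'L_\mu$. Comparison of symbols shows that $q$ divides
$\sigma_A$ exactly once and that $C'\in S$. The right Ore condition now gives
$R,R'\in S$ such that
\begin{equation}\label{ore}
AP=CL_m,\qquad AQ=C'L_\mu,\qquad CR=C'R'.
\end{equation}
Hence $\ord P+\ord R=\ord Q+\ord R'$. Call this number $n$. Multiplying $R$ and
$R'$ on the right by $\partial_0$, we may assume $n\ge1$.

Seidenberg's embedding theorem \cite[Theorem 1]{PPR} implies that a finitely
generated differential field extension of $\Q(m,\mu)$ embeds, over $\Q(m,\mu)$,
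in the field of meromorphic functions on a domain of $\C^4$. We apply it to the
field generated by the coefficients in (\ref{ore}), and move the origin to a
general point of that domain. We may then assume that all coefficients are
analytic on a ball $\mathcal B\subset\R^4$ about $0$, that
$\sigma_A(0,\cdot)\ne0$, and that $q$ divides neither $\sigma_P(0,\cdot)$ nor
$\sigma_R(0,\cdot)$.

The next step compares tails of fundamental solutions. It is suggested by the
known link between Darboux transformations and Huygens' principle \cite{BK}.
Let $E_\lambda$ be the retarded fundamental solution of $L_\lambda$. It is
supported in the closed future cone, and inside this cone
\[
E_\lambda(x-y)=v_\lambda(\Gamma),\qquad \Gamma=(x-y)^2,\qquad
v_\lambda(s)=-\frac{\lambda}{4\pi}\frac{J_1(\lambda\sqrt s)}{\sqrt s}.
\]
The function $v_\lambda$ is entire, and $v_0=0$. For fixed $y\in\mathcal B$
consider the distribution
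\[
G_y(x)=P_xR^t_yE_m(x-y)-Q_xR'^{\,t}_yE_\mu(x-y).
\]
Since $R_y^t\delta(x-y)=R_x\delta(x-y)$, relations (\ref{ore}) give
\[
A_xG_y=(CR-C'R')_x\,\delta(x-y)=0 .
\]
Choose a timelike covector on which $\sigma_A(0,\cdot)$ does not vanish, and
shrink $\mathcal B$ so that it is non-characteristic throughout $\mathcal B$.
The distribution $G_y$ vanishes on one side of the hyperplane through $y$ with
this conormal. Holmgren's theorem \cite[Theorem 8.6.5]{H1} says that a
distribution solution of a linear equation with analytic coefficients, which
vanishes on one side of a non-characteristic hypersurface, vanishes near that
hypersurface. So $G_y=0$ near $y$. We restrict to the interior of the future
cone of $y$ and continue analytically in $x$. The result is
\begin{equation}\label{tail}
P_xR_y^t\,v_m(\Gamma)=Q_xR'^{\,t}_y\,v_\mu(\Gamma)
\qquad\text{on }\mathcal B\times\mathcal B .
\end{equation}

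Call a function \emph{separable} if it is a finite sum of products $a(x)b(y)$
of analytic functions. The left side of (\ref{tail}) equals
$\sum_{k=0}^nc_kv_m^{(k)}(\Gamma)$, where the $c_k$ are separable and
\[
c_n=\sigma_P(x,\zeta)\,\sigma_R(y,\zeta),\qquad \zeta_\nu=2(x-y)_\nu .
\]
Bessel's equation gives
$sv_\lambda^{(k+1)}=-(k+1)v_\lambda^{(k)}-\frac14\lambda^2v_\lambda^{(k-1)}$
for $k\ge1$. So $s^{k-1}v_\lambda^{(k)}$ is a combination of $v_\lambda$ and
$v'_\lambda$ with polynomial coefficients, and the coefficient of $v_\lambda'$
takes the value $(-1)^{k-1}k!$ at $s=0$. Multiplication of (\ref{tail}) by
$\Gamma^{n-1}$ therefore gives
\begin{equation}\label{rel}
\alpha v_m(\Gamma)+\beta v_m'(\Gamma)=\alpha' v_\mu(\Gamma)+\beta' v_\mu'(\Gamma)
\end{equation}
with separable coefficients, and $\beta=(-1)^{n-1}n!\,c_n$ where $\Gamma=0$.
There is a real null covector on which $\sigma_P(0,\cdot)\sigma_R(0,\cdot)$
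does not vanish. Taking $y=0$ and $x$ small in the corresponding direction, we
see that $\beta\not\equiv0$.

We show that (\ref{rel}) is impossible. The argument is an elementary variant
of Siegel's theorem on the independence of Bessel functions \cite{Si}. Choose
$x,y$ near $0$ with $\beta(x,y)\ne0$ and $x-y$ future timelike. Write
$x-y=k+l$ with future null vectors $k,l$, and put $z=y+l\in\mathcal B$. At the
pair of points $(z+sk,\,z-tl)$, $0<s,t<1$, we have $\Gamma=\gamma st$ with
$\gamma=2k\cdot l>0$. Let $\varphi_j$ run over $v_m,v_m',v_\mu,v'_\mu$, the
last two being omitted if $\mu=0$. Then (\ref{rel}) restricts to
\begin{equation}\label{st}
\sum_j\,\bigl(\mathbf a(s)\cdot\mathbf b_j(t)\bigr)\,\varphi_j(\gamma st)=0 ,
\end{equation}
where $\mathbf a,\mathbf b_j$ are analytic with values in some $\C^r$, and the
coefficients $\mathbf a\cdot\mathbf b_j$ do not all vanish. Take $r$ minimal.
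Then $\mathbf a\not\equiv0$, and the vectors $\mathbf b_j(t)$ span $\C^r$.
Choose $t_1,\dots,t_r\in(0,1)$ such that
$\det(\mathbf b_{j_1}(t_1),\dots,\mathbf b_{j_r}(t_r))\ne0$ for some
$j_1,\dots,j_r$. After a small perturbation the numbers $\sqrt{t_h}$ are also
linearly independent over $\Q(m,\mu)$.

By (\ref{st}), the $r$ vectors $\sum_j\mathbf b_j(t_h)\varphi_j(\gamma st_h)$
are linearly dependent whenever $\mathbf a(s)\ne0$. Their determinant is entire
in $s$, so it vanishes identically:
\begin{equation}\label{det}
\sum_{j_1,\dots,j_r}\det\bigl(\mathbf b_{j_1}(t_1),\dots,\mathbf b_{j_r}(t_r)\bigr)
\prod_{h=1}^r\varphi_{j_h}(\gamma st_h)=0 .
\end{equation}
Put $s=\rho^2$ and let $\rho\to+\infty$. The functions $v_\lambda$ and
$v_\lambda'$ are multiples of $s^{-\nu/2}J_\nu(\lambda\sqrt s)$ with $\nu=1$ and
$\nu=2$. So each factor in (\ref{det}) is a nonzero constant times
\[
\rho^{-\nu-1/2}\Bigl[\cos\Bigl(\lambda\sqrt{\gamma t_h}\,\rho
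-\frac{\nu\pi}2-\frac\pi4\Bigr)+O(\rho^{-1})\Bigr].
\]
Among the terms with nonzero coefficient, keep those for which the sum of the
$\nu$'s is least. They give a nontrivial combination of products of cosines
which tends to zero. Being a trigonometric polynomial, it vanishes identically.
But the frequencies $\sum_h\pm\lambda_h\sqrt{\gamma t_h}$ are distinct for
distinct choices of the signs and of the nonzero masses $\lambda_h$. Also, for
each $h$ and $\lambda$, the two cosines with $\nu=1,2$ are linearly
independent. Hence the products of cosines are linearly independent. This
contradiction shows that $M_m\not\cong M_\mu$.

Now let $M$ be a $D$-module generated by $e_1,\dots,e_N$. Call it
\emph{triangular} if for every $j$
\[
A_je_j\in De_1+\dots+De_{j-1},
\]
where $A_j$ is either some $L_{\mu_j}$ or an operator of first order. Operators
of first order lie in $S$. So $S^{-1}M$ has a filtration whose $j$-th quotient
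is zero in the second case, and is zero or $M_{\mu_j}$ in the first. We may
apply the Jordan--H\"older theorem to it.

Thus, (II) \emph{over every differential field $\K\supset\C$ the simple modules
$M_\mu$, $\mu\ge0$, are pairwise non-isomorphic. In particular, $D/DL_m$ and
$D/DL_\mu$ have no common nonzero submodule when $m\ne\mu$. If $(D/DL_m)^r$ is a
subquotient of a triangular module, then at least $r$ of the operators $A_j$
equal $L_m$.}

This way of counting follows the Jordan--H\"older theory of Cassidy and Singer
for differential algebraic groups \cite{CS}. For constant coefficients,
different masses are separated at once by commutative localization, as in
\cite{DF}. The content of (II) is that arbitrary variable coefficients cannot
mix them. Such coefficients arise as soon as a nonlinear formula is linearized.

\medskip
To apply (II), we must say what a finite construction is. A \emph{scheme} is a
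system for real functions $u_1,\dots,u_N$ whose $j$-th equation has one of the
forms
\begin{equation}\label{steps}
L_{\mu_j}u_j=\Theta_j(x,[u_1],\dots,[u_{j-1}]),\qquad
n_j^\nu\partial_\nu u_j=\Theta_j(x,u_j,[u_1],\dots,[u_{j-1}]),
\end{equation}
together with an output formula
\begin{equation}\label{out}
\psi=\Theta(x,[u_1],\dots,[u_N]).
\end{equation}
Here $[u]$ stands for $u$ and its derivatives up to some finite order, and
$n_j\ne0$ is a constant real vector. The $\Theta_j$ and $\Theta$ are arbitrary
smooth functions on open sets of their arguments, the $\Theta_j$ being real. An
equation of the first form is a \emph{step of mass} $\mu_j$. The scheme
\emph{represents} $\psi$ if (\ref{steps}) and (\ref{out}) hold for some smooth
$u$ on some nonempty open set. The functions $u_j$ may depend on $\psi$ in any
way, local or not, and may obey any further constraints.

A photon field satisfies
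\begin{equation}\label{phot}
\Box f_{21}=0,\qquad \partial_{11}f_{11}=-\partial_{12}f_{21},\qquad
\partial_{11}f_{12}=\partial_{12}f_{11}.
\end{equation}
In real and imaginary parts, these are two steps of mass zero and four steps of
first order. A Maxwell field whose current is built from earlier fields can be
described by six steps of mass zero. Exponentials, logarithms, roots,
trigonometric functions, primitives and free constants are obtained locally by
first-order steps with rational $\Theta_j$. For example, $u=e^g$ satisfies
$\partial_0u=u\,\partial_0g$.

For a Dirac field of mass $m\ge0$ write $\xi_1=w_1+iw_2$ and
$\eta_1=w_3+iw_4$. Consider plane waves $e^{ip_\nu x^\nu}$ with $p^2=m^2$ and
$(p_1,p_2)\ne0$. On them $\partial_{12}$ is invertible. So the amplitudes of
$\xi_1$ and $\eta_1$ can be prescribed freely, because (\ref{dir}) is then
solved by
\begin{equation}\label{pw}
\xi_2=-\partial_{12}^{-1}(\partial_{11}\xi_1+im\eta_1),\qquad
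\eta_2=\partial_{12}^{-1}(\partial_{22}\eta_1+im\xi_1).
\end{equation}
We shall also use that a polynomial vanishing on an open piece of the real mass
shell is divisible by the irreducible polynomial $p^2-m^2$.

Let $\mathcal E_m$ be the Fr\'echet space of all smooth Dirac fields of mass $m$
on $\R^4$, and fix a scheme. For a rational point $a$ and an integer $k$, let
$V$ be the real vector space of $k$-jets at $a$ of the fields in $\mathcal E_m$.
Let $\phi$ be the smooth map which sends a jet of $u$ at $a$, of sufficiently
high order, to the $k$-jets of the output (\ref{out}) and of the differences of
the two sides in (\ref{steps}). We identify $V$ with the subspace $V\times0$ of
the target. Choose a complement of $V$ and write
$\phi=(\phi_V,\phi_1,\dots,\phi_d)$ accordingly.

For $J\subset\{1,\dots,d\}$ let $Z_J$ be the manifold on which the $\phi_h$,
$h\in J$, vanish and have independent differentials. Every point
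$\chi\in\phi^{-1}(V)$ lies on some $Z_J$ whose tangent space at $\chi$ is
$\bigcap_{h=1}^d\ker d\phi_h$. If $\phi_V(\chi)$ is a regular value of
$\phi_V|Z_J$, it follows that
\begin{equation}\label{onto}
\operatorname{im}d\phi_\chi\supset V .
\end{equation}
By Sard's theorem, the critical values of the finitely many maps $\phi_V|Z_J$
form a $\sigma$-compact null set, which is meagre in $V$. The map
$\mathcal E_m\to V$ is continuous and open, so the inverse image of this set is
meagre. Let $\mathcal N\subset\mathcal E_m$ be the union of these inverse images
over all $a$ and $k$. It is meagre as well.

Suppose that the scheme represents some $\psi\notin\mathcal N$ by means of $u$.
Take a rational point $a$ in the open set concerned. Linearize (\ref{steps})
along $u$, and do the same with the components $w_1,\dots,w_4$ of (\ref{out}).
Replace the coefficients by their Taylor series at $a$. We obtain rows of
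operators $\Lambda_1,\dots,\Lambda_N$ and $\ell_1,\dots,\ell_4$ in $D^N$, where
$\K$ is now the fraction field of $\C[[x-a]]$. The module
$M=D^N/\sum_jD\Lambda_j$ is triangular, and its operators $L_{\mu_j}$ are those
of the scheme. By (\ref{onto}), for every $\psi'\in\mathcal E_m$ and every $k$
there is a polynomial $\delta u$ with
\[
\Lambda_j\,\delta u=O(|x-a|^{k+1}),\qquad
\ell_h\,\delta u=w_h'+O(|x-a|^{k+1}).
\]

Let $\sum_hB_h\ell_h=\sum_jC_j\Lambda_j$ be any relation in $D^N$. Clear the
denominators, apply the relation to $\delta u$, and let $k\to\infty$. We find
that $\sum_hB_hw_h'=0$ as a formal series, for every Dirac field $\psi'$. By
(\ref{pw}) we may take one $w_h'$ equal to $\cos(p_\nu x^\nu+\theta)$, with any
phase $\theta$, and the other three equal to zero. So the full symbol
$B_h(x,ip)$ vanishes on an open piece of the mass shell, and $B_h\in DL_m$.
Consequently the submodule of $M$ generated by $\ell_1,\dots,\ell_4$ maps onto
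$(D/DL_m)^4$. By (II), the scheme has at least four steps of mass $m$.

Thus, (III) \emph{for every $m\ge0$, a scheme with fewer than four steps of mass
$m$ represents only a meagre subset of $\mathcal E_m$. In particular, if $m>0$,
no smooth formula in finitely many photon fields and their derivatives
represents more than a meagre set of Dirac fields, even locally.}

The same holds for any countable family of such schemes taken together. It also
holds in the Fr\'echet space of Dirac fields with Schwartz Cauchy data, since by
finite speed of propagation that space has the same jets. The number four is
sharp for $m>0$: take as $u_j$ the real and imaginary parts of $\xi_1$ and
$\xi_2$, and put $\eta=(i/m)\partial\xi$.

\medskip
For \emph{rational} schemes, in which $\Theta$ and all $\Theta_j$ are rational
functions, one can name a field that is never represented. Suppose that such a
scheme represents $\psi$ near a point $a$. Let $\K$ be the field generated over
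$\C$ by the $x^\nu$ and by the Taylor series at $a$ of the $u_j$ and their
derivatives. The space $\Omega$ of K\"ahler differentials of $\K$ over $\C$ is a
$D$-module with $\partial_\nu\,dv=d\partial_\nu v$ \cite{Jo}. It is generated by
the $dx^\nu$ and the $du_j$. We have $\partial_0\,dx^\nu=0$, and applying $d$ to
(\ref{steps}) shows that $\Omega$ is triangular.

Assume that the Taylor series of the functions
\begin{equation}\label{free}
\partial^\alpha w_h,\qquad h=1,\dots,4,\quad \alpha_0\le1,
\end{equation}
are algebraically independent over $\C$. Then their differentials are linearly
independent over $\K$. Since $L_m\,dw_h=0$, the $dw_h$ generate a copy of
$(D/DL_m)^4$ in $\Omega$. By (II), the scheme has at least four steps of mass
$m$.

To construct such a field, fix the closure of a small open piece of the mass
shell on which $p_1\ge1$. Choose in it momenta $p^{h,n}$, $h=1,\dots,4$,
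$n\ge1$, which are linearly independent over $\Q$ and such that each of the four
sequences is dense. This can be done inductively, since only countably many
points must be avoided at each stage. Put
\begin{equation}\label{ex}
w_h(x)=\sum_{n=1}^\infty2^{-n}\cos\bigl(p^{h,n}_\nu x^\nu\bigr),
\end{equation}
and define $\xi_2,\eta_2$ termwise by (\ref{pw}). The result is a Dirac field
$\psi_*$ which extends to an entire function.

Suppose that a polynomial $F$ of degree $d\ge1$ in finitely many of the
functions (\ref{free}) vanishes near some point, and hence on $\R^4$. For
$k=p^{h,n}$ let $\mathbf v_k$ be the vector with entries $(ik)^\alpha$ in the
places of the $\partial^\alpha w_h$, and with zeros elsewhere. Take distinct
members $k_1,\dots,k_d$ of our family of momenta. By rational independence,
$k_1+\dots+k_d$ is a sum of at most $d$ terms $\pm p^{h,n}$ in only one way. So
the coefficient of this frequency in the absolutely convergent expansion of $F$
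is a nonzero multiple of $\tilde F(\mathbf v_{k_1},\dots,\mathbf v_{k_d})$,
where $\tilde F$ is the polarization of the part of $F$ of degree $d$. This
coefficient must vanish.

No nonzero polynomial of degree at most one in $p_0$ is divisible by $p^2-m^2$.
By density, the $\mathbf v_k$ therefore span the whole space of variables, even
after finitely many of them are removed. We can thus choose $d$ spanning sets
with disjoint indices, and we conclude that $\tilde F=0$. This is a
contradiction, so the functions (\ref{free}) are algebraically independent.

Thus, (IV) \emph{the Dirac field $\psi_*$ given by (\ref{ex}) is not represented
on any open set by a rational scheme with fewer than four steps of mass $m$. For
$m>0$ it cannot be obtained from photon fields, or from Klein--Gordon fields of
other masses, by finitely many arithmetic operations, differentiations,
integrations along constant directions, elementary functions and solutions of
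$\Box u=g$. In particular, the series in {\rm(I)} cannot be made finite.}

\medskip
It remains to consider $m=0$. The construction here is Penrose's lowering of
spin \cite{PR}. Given $\xi$ on a convex open set with $\partial\xi=0$, we look
for a photon field with first column $\xi$. Equations (\ref{max}) reduce to
\[
\partial_{11}f_{12}=\partial_{12}\xi_1,\qquad
\partial_{21}f_{12}=\partial_{22}\xi_1 .
\]
Since $\partial_{11}$ and $\partial_{21}$ are coprime, the only compatibility
condition is $\Box\xi_1=0$, and it holds. By the Ehrenpreis--Malgrange theorem
\cite[Section 7.6]{H2}, a compatible system with constant coefficients has a
smooth solution on a convex open set. Hence $\xi=fo$. In the same way
$\eta=go$, where $g$ is traceless and $\bar\partial g=0$. This means that $g$ is
the Hermitian conjugate of a second photon field. On the other hand, by
(\ref{phot}) a single photon field requires only two steps of mass zero, so
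(III) applies to every smooth formula built from it.

Thus, (V) \emph{the least number of photon fields from which one smooth local
formula produces all Dirac fields of mass $m$ is two when $m=0$. When $m>0$
there is no such number, and the electron field is a product of two photon
fields in the sense of the completed tensor product {\rm(I)}.}

These statements concern classical fields on four-dimensional Minkowski space.
They do not cover massless fields which interact with themselves, such as
solutions of $\Box u=u^3$, since those equations are not of the form
(\ref{steps}).

\end{document}
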